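\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\ch}{{\rm ch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}

\title{\bf A short proof for minimum non-chromatic-choosable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is chromatic-choosable when its choice number equals its chromatic
number. Noel, Reed and Wu proved Ohba's conjecture that every $k$-chromatic
graph on at most $2k+1$ vertices has this property. Building on their theorem,
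Zhu and Zhu showed that a complete $k$-partite graph on $2k+2$ vertices has it
too, unless $k$ is even and the graph is $K_{4,2\star(k-1)}$ or
$K_{3\star(k/2+1),1\star(k/2-1)}$. We give a short proof of both theorems that
assumes only Hall's Theorem. The main step is a sufficient condition for
colouring a complete multipartite graph from lists of unequal sizes, proved by
an induction that uses up one colour at a time.
\end{abstract}

\section{Introduction}

A \emph{list assignment} $L$ of a graph $G$ provides a finite set $L(v)$ of
colours for each vertex $v$. It is a \emph{$k$-list assignment} if every list
has at least $k$ colours. The graph is \emph{$L$-colourable} if one can pick a
colour from each list so that adjacent vertices get different colours, and it
is \emph{$k$-choosable} if this is possible for every $k$-list assignment. The
least such $k$ is the \emph{choice number} $\ch(G)$. These notions go back to
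Vizing \cite{Vizing} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}.

Taking all lists equal shows that $\ch(G)\ge\chi(G)$, and graphs attaining
equality are called \emph{chromatic-choosable}. Ohba \cite{Ohba} conjectured
that equality holds whenever $|V(G)|\le 2\chi(G)+1$. Reed and Sudakov proved
this for $|V(G)|\le\frac53\chi(G)-\frac43$ \cite{RS2005} and for
$|V(G)|\le(2-o(1))\chi(G)$ \cite{RS2002}. Kostochka, Stiebitz and Woodall
\cite{KSW} proved it for graphs of independence number at most $5$. The full
conjecture was settled in \cite{NRW}.

\begin{theorem}[Noel, Reed and Wu]\label{thm-nrw}
If $\chi(G)\le k$ and $|V(G)|\le 2k+1$, then $G$ is $k$-choosable.
\end{theorem}

Since adding edges cannot lower the choice number, questions of this kind
reduce to complete multipartite graphs. Such a graph is named by its part
sizes, with $i\star m$ standing for $m$ parts of size $i$. For even $k$,
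Enomoto, Ohba, Ota and Sakamoto \cite{EOOS} showed that neither
$K_{4,2\star(k-1)}$ nor $K_{3\star(k/2+1),1\star(k/2-1)}$ is $k$-choosable.
Both have $2k+2$ vertices. Noel \cite{Noel} conjectured that there are no other
complete $k$-partite examples of this order, and this was proved in \cite{ZZ}.

\begin{theorem}[Zhu and Zhu]\label{thm-main}
Let $G$ be a complete $k$-partite graph with at most $2k+2$ vertices. If $G$ is
not $k$-choosable, then $k$ is even and $G$ is $K_{4,2\star(k-1)}$ or
$K_{3\star(k/2+1),1\star(k/2-1)}$.
\end{theorem}

\begin{corollary}
A graph $G$ with $\chi(G)$ odd and $|V(G)|\le 2\chi(G)+2$ is
chromatic-choosable.
\end{corollary}

The proofs in \cite{NRW} and \cite{ZZ} build a colouring that may violate the
lists at certain ``frequent'' colours, repair it, and then estimate the number
of frequent colours. The proof in \cite{ZZ} also relies on
Theorem~\ref{thm-nrw}, on results for particular graphs from
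\cite{EOOS,GM,SHZWZ}, and on a separate analysis of graphs whose parts are
nearly all small, in which the cases $k\le 7$ are left to a direct check. This
paper proves both theorems from Hall's Theorem alone.

The plan is as follows. Suppose $G$ has $b$ parts with more than one vertex. We
allow lists of unequal sizes, subject to lower bounds on the individual sizes
and on their sums within a part. We also ask that the singleton parts satisfy
Hall's condition with $b$ colours to spare, and we call a set of singletons
\emph{tight} if it has exactly $b$ to spare. Take a colour that occurs at least
twice in some part, use it on a part where it occurs most often, and delete it
from all lists. All the conditions survive unless the colour belongs to a list
of a tight set. So in a minimum counterexample the tight sets see every
repeated colour. But they see few colours, and one count in a largest part
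gives a contradiction. This proves Theorem~\ref{thm-nrw}, and it proves
Theorem~\ref{thm-main} except for two explicit families, to which we apply
Hall's Theorem directly.

The closest earlier argument is that of Kozik, Micek and Zhu \cite{KMZ}, who
ran an induction on sums of list sizes for parts of size at most $3$. A variant
appears in \cite[Section~2]{ZZ}; compare also \cite{KSW} for parts of size at
most $5$. In \cite{KMZ,ZZ} the singletons are ordered and given increasing
lower bounds on their list sizes. Replacing this by a surplus in Hall's
condition, and using tight sets to handle parts of any size, appears to be new.
The uncrossing of tight sets is standard in matching theory \cite{LP}. For the
two remaining families we adapt arguments of \cite{ZZ,ZZbad}, as indicated
where they are used.

Section~\ref{sec-lists} states the sufficient condition.
Sections~\ref{sec-basic} and~\ref{sec-tight} prove it, and
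Section~\ref{sec-families} deals with the two families.

\section{Lists of unequal sizes}\label{sec-lists}

From now on, $G$ is a complete multipartite graph with vertex set $V$, and $L$
is a list assignment of $G$. An \emph{$i$-part} has exactly $i$ vertices and an
\emph{$i^+$-part} has at least $i$. For nonempty $X\subseteq V$, put
\[
L(X)=\bigcup_{v\in X}L(v),\qquad I(X)=\bigcap_{v\in X}L(v),
\]
and let $C_L=L(V)$. For a set $Z$ of colours, $L^{-1}(Z)$ is the set of
vertices whose lists meet $Z$, and $L^{-1}(c)=L^{-1}(\{c\})$. We write $L-c$
for the assignment obtained by deleting $c$ from every list. If $A$ lies in one
part, $c\in I(A)$, and $G-A$ is $(L-c)$-colourable, then $G$ is $L$-colourable.

Hall's Theorem \cite{Hall} says that a finite family of sets has distinct
representatives if and only if, for every $t$, any $t$ of the sets together
contain at least $t$ elements. We need the following known consequence, a form
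of a lemma of Kierstead \cite{Kierstead} and of Reed and Sudakov \cite{RS2005};
see also \cite{NRW}.

\begin{lemma}\label{lem-pot}
Suppose $G$ is not $L$-colourable, but all its proper induced subgraphs are.
Then $|C_L|<|V|$, and every colour of $C_L$ lies in at least two lists.
\end{lemma}
\begin{proof}
It suffices to show that $|L^{-1}(Z)|>|Z|$ for every nonempty
$Z\subseteq C_L$. Let $Z$ be a minimal nonempty set for which this fails. Then
$|L^{-1}(Z)|=|Z|$: this is clear if $|Z|=1$, and otherwise it follows from
minimality by removing one colour. By minimality and Hall's Theorem, the
colours of $Z$ can be assigned bijectively to the vertices of $L^{-1}(Z)$,
respecting the lists. Any $L$-colouring of $G-L^{-1}(Z)$ avoids $Z$, so $G$ is
$L$-colourable, a contradiction.
\end{proof}

Let $G$ have $n$ vertices and $k$ parts, and let $s$ be the largest size of a
part. Let $T$ be the set of vertices that form $1$-parts, let $b=k-|T|$ be the
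number of $2^+$-parts, and let $r$ be the sum of $|P|-2$ over the $2^+$-parts
$P$. Thus
\begin{equation}\label{eq-n}
n=|T|+2b+r=k+b+r=2k+r-|T|.
\end{equation}
The \emph{deficit} of a nonempty subset $S$ of a $2^+$-part is
\begin{equation}\label{eq-delta}
\delta(S)=n+(|S|-2)k-\sum_{v\in S}|L(v)|
         =r+b+(|S|-1)k-\sum_{v\in S}|L(v)|.
\end{equation}
The \emph{allowance} of a $2^+$-part $P$ is
\[
\eps(P)=\min\{s-2,\,2\},
\]
with one exception: if $|P|=2$ and the only $3^+$-part of $G$ is a $4$-part,
then $\eps(P)=1$.

\begin{definition}
The pair $(G,L)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[\rm(A1)] $|L(v)|\ge n/2-1$ for every vertex $v$.
\item[\rm(A2)] $|L(X)|\ge|X|+b$ for every nonempty $X\subseteq T$.
\item[\rm(A3)] $\delta(S)\le\eps(P)$ for every $2^+$-part $P$ and every
nonempty $S\subseteq P$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm-adm}
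If $(G,L)$ is admissible, then $G$ is $L$-colourable.
\end{theorem}

Before proving this, we record what it gives for lists of size $k$.

\begin{corollary}\label{cor-adm}
Suppose $n\le 2k+2$ and $G$ is not $k$-choosable. Then $n=2k+2$, and either
$s=3$ or $G=K_{4,2\star(k-1)}$.
\end{corollary}
\begin{proof}
Let $L$ be a $k$-list assignment for which $G$ is not $L$-colourable. It
satisfies (A1) and (A2), so (A3) fails for some $P$ and $S$. Hence
\[
\eps(P)<\delta(S)\le n-2k=r-|T|.
\]
In particular $r>0$, so $s\ge3$ and $\eps(P)\ge1$. It follows that $n=2k+2$ and
$\eps(P)=1$. If $s\neq3$, then the only $3^+$-part is a $4$-part, so $r=2$ and
$T=\emptyset$.
\end{proof}

Theorem~\ref{thm-nrw} follows, since a graph satisfying its hypotheses is a
subgraph of a complete $k$-partite graph with at most $2k+1$ vertices.

\section{Basic properties of a minimum counterexample}\label{sec-basic}

In this section and the next, $(G,L)$ is a counterexample to
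Theorem~\ref{thm-adm} with $n$ minimum. Every allowance is at most
$s-2\le r$, so (A2) and (A3), applied to single vertices, give
\begin{equation}\label{eq-b}
|L(v)|\ge b\quad\text{for all }v\in V.
\end{equation}
If $b=0$, then (A2) is Hall's condition and $G$ is $L$-colourable. So $b\ge1$.
All lists are then nonempty, so $G$ must have an edge, and $k\ge2$.

We shall compare $(G,L)$ with pairs $(G',L')$ in which $G'$ is an induced
subgraph of $G$. The parameters of $(G',L')$ carry primes. If a $2^+$-part $P'$
of $G'$ lies in the part $P$ of $G$, then
\begin{equation}\label{eq-eps}
\eps(P)-\eps'(P')\le r-r'.
\end{equation}
Indeed, if $r'=r$, then $G$ and $G'$ have the same $3^+$-parts and the left
side is $0$. If $r'<r$, the only case to check is $\eps(P)=2$ and
$\eps'(P')=0$, and then $r\ge2$ and $r'=0$.

\begin{lemma}\label{lem-few}
We have $|C_L|<n$, and every colour of $C_L$ lies in at least two lists.
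\end{lemma}
\begin{proof}
By Lemma~\ref{lem-pot} and the minimality of $n$, it suffices to show that
every induced subgraph $G'$, with unchanged lists, is admissible. Condition
(A1) is clear. As $b'\le b$ and $k'\le k$, we have
$\delta'(S)\le\delta(S)-(r-r')$ by \eqref{eq-delta}, so (A3) follows from
\eqref{eq-eps}.

For (A2), let $\emptyset\ne X\subseteq T'$. The vertices of $X-T$ come from
distinct $2^+$-parts of $G$ that have become $1$-parts, so $|X-T|\le b-b'$.
Using (A2) if $X$ meets $T$, and \eqref{eq-b} if it does not, we get
$|L(X)|\ge|X\cap T|+b\ge|X|+b'$.
\end{proof}

\begin{lemma}\label{lem-common}
Every $2^+$-part $Q$ has $I(Q)=\emptyset$. Consequently $s\ge3$.
\end{lemma}
\begin{proof}
Suppose $c\in I(Q)$, and let $(G',L')=(G-Q,L-c)$. Then $n'\le n-2$, $k'=k-1$,
$b'=b-1$ and $T'=T$, while each list loses at most one colour. So (A1) and (A2)
hold. In \eqref{eq-delta}, the term $b+(|S|-1)k$ drops by $|S|$ and the sum
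drops by at most $|S|$. Thus $\delta'(S)\le\delta(S)-(r-r')$, and (A3) holds by
\eqref{eq-eps}. By minimality $G'$ is $L'$-colourable, so $G$ is
$L$-colourable, a contradiction.

If $s=2$, then (A3) gives $|L(u)|+|L(v)|\ge n>|C_L|$ for a $2$-part $\{u,v\}$,
and these two lists would intersect.
\end{proof}

\section{Tight sets and the final contradiction}\label{sec-tight}

This section completes the proof of Theorem~\ref{thm-adm}.

\begin{definition}
A nonempty set $X\subseteq T$ is \emph{tight} if $|L(X)|=|X|+b$.
\end{definition}

\begin{observation}\label{obs-tight}
Tight sets have the following properties.
\begin{itemize}
\item[\rm(1)] If $X$ is tight, then $|L(X)|\le k$, with equality only if $X=T$.
\item[\rm(2)] Let $X_1$ and $X_2$ be tight. If they intersect, or if
$|L(X_1)\cap L(X_2)|\ge b$, then $X_1\cup X_2$ is tight.
\end{itemize}
\end{observation}
\begin{proof}
Part (1) holds because $k=|T|+b$. In (2) we have
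$|L(X_1)\cap L(X_2)|\ge|X_1\cap X_2|+b$, by (A2) if the sets intersect and by
assumption otherwise. Hence $|L(X_1\cup X_2)|\le|X_1\cup X_2|+b$, and (A2)
gives equality.
\end{proof}

\begin{lemma}\label{lem-key}
Let $c$ be a colour, and let $d$ be the largest number of vertices of
$L^{-1}(c)$ in one part. Assume $d\ge2$, and let $Q$ be any smallest part with
$|Q\cap L^{-1}(c)|=d$. Then $c\in L(X)$ for some tight set $X$. If
$Q-L^{-1}(c)$ is a single vertex $x$, then $X$ can be chosen so that also
$L(x)\subseteq L(X)$.
\end{lemma}
\begin{proof}
Let $A=Q\cap L^{-1}(c)$ and $(G',L')=(G-A,L-c)$. Then $G'$ is not
$L'$-colourable, so $(G',L')$ is not admissible. By Lemma~\ref{lem-common},
$A\ne Q$, so $k'=k$. As $n'=n-d\le n-2$, condition (A1) holds for $(G',L')$.

We check that (A3) holds too. Let $S$ be a nonempty subset of a $2^+$-part $P'$
of $G'$, and let $P$ be the part of $G$ containing $P'$. The deficit of $S$
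drops by
\[
g=\delta(S)-\delta'(S)=d-|S\cap L^{-1}(c)|\ge0,
\]
and it suffices to show that $g\ge\eps(P)-\eps'(P')$. If $P=Q$, then $g=d\ge2$
and we are done. Otherwise $P'=P$, and there are three cases.
\begin{itemize}
\item If $|P|\ge4$, then both allowances equal $2$.
\item If $|P|=3$, then $\eps'(P')\ge1$, so we may assume $g=0$. Then $P$
contains $d$ vertices of $L^{-1}(c)$, so $|Q|\le3$ by the choice of $Q$. Hence
$s'=s$, and the allowance is unchanged.
\item If $|P|=2$, then $g\ge d-1$ by Lemma~\ref{lem-common}, so we may assume
$d=2$ and $\eps'(P')=0$. Then $Q$ is the only $3^+$-part of $G$, and $|Q|\le4$.
Hence $\eps(P)=1\le g$.
\end{itemize}

So (A2) fails: some nonempty $X'\subseteq T'$ has
$|L(X')-\{c\}|<|X'|+b'$. If $|Q-A|\ge2$, then $T'=T$ and $b'=b$, so $X'$ is
tight and $c\in L(X')$.

Suppose $Q-A=\{x\}$. Then $T'=T\cup\{x\}$ and $b'=b-1$, so (A2) for $(G,L)$
forces $x\in X'$. Put $X=X'-\{x\}$. Since $c\notin L(x)$,
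\[
|(L(X)-\{c\})\cup L(x)|<|X|+b,
\]
where $L(\emptyset)=\emptyset$. By \eqref{eq-b}, $X$ is nonempty. Now (A2)
shows that $X$ is tight, $c\in L(X)$ and $L(x)\subseteq L(X)$.
\end{proof}

Fix a part $P$ of size $s$, and put $\eps=\eps(P)=\min\{s-2,2\}$. Let
\[
S=\{x\in P: I(P-x)\ne\emptyset\},\qquad m=\sum_{x\in S}|I(P-x)|.
\]
By Lemma~\ref{lem-common}, $m$ is the number of colours that lie in exactly
$s-1$ lists of $P$.

\begin{claim}\label{clm-x}
For each $x\in S$ there is a tight set $X_x$ with
$|L(x)|+|I(P-x)|\le|L(X_x)|$.
\end{claim}
\begin{proof}
Let $c\in I(P-x)$. By Lemma~\ref{lem-common}, no part contains $s$ vertices of
$L^{-1}(c)$, and only parts of size $s$ can contain $s-1\ge2$ of them. So
Lemma~\ref{lem-key} applies with $Q=P$, and gives a tight set $X$ with
$L(x)\cup\{c\}\subseteq L(X)$. Let $X_x$ be the union of these sets over all
$c\in I(P-x)$. Since $|L(x)|\ge b$, it is tight by
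Observation~\ref{obs-tight}(2). Finally, $L(x)$ and $I(P-x)$ are disjoint
subsets of $L(X_x)$.
\end{proof}

Let $Y$ be the union of $L(X)$ over all tight sets $X$. By Lemma~\ref{lem-key},
a colour outside $Y$ lies in at most one list of $P$. Of the colours in $Y$,
exactly $m$ lie in $s-1$ lists of $P$, and the others lie in at most $s-2$.
Together with (A3), this gives
\[
n+(s-2)k-\eps\le\sum_{v\in P}|L(v)|\le|C_L|+(s-3)|Y|+m,
\]
that is,
\begin{equation}\label{eq-count}
m\ge(n-|C_L|)+(k-\eps)+(s-3)(k-|Y|).
\end{equation}

\begin{claim}\label{clm-Y}
If $s\ge4$, then $|Y|\le k$.
\end{claim}
\begin{proof}
Suppose $|Y|>k$. By Observation~\ref{obs-tight}, the maximal tight sets are
pairwise disjoint and there are at least two of them, say $X_1$ and $X_2$. By
(A1) and \eqref{eq-n},
\[
n-2\le|L(X_1)|+|L(X_2)|=|X_1|+|X_2|+2b\le|T|+2b=n-r\le n-2.
\]
So $r=2$, $s=4$, $T=X_1\cup X_2$ and $|L(X_1)|=|L(X_2)|=n/2-1$. In particular,
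every tight set lies in $X_1$ or in $X_2$, and $|Y|\le n-2$. By
Claim~\ref{clm-x}, a vertex $x\in S$ would have $|L(x)|<n/2-1$, contrary to
(A1). Thus $m=0$, and \eqref{eq-count} gives
\[
0\ge1+(k-2)+(k-n+2)=2k+1-n.
\]
But $r=2\le|T|$, so $n\le2k$ by \eqref{eq-n}, a contradiction.
\end{proof}

By Claim~\ref{clm-Y}, the last term of \eqref{eq-count} is nonnegative. With
Lemma~\ref{lem-few}, we obtain
\begin{equation}\label{eq-lower}
m\ge(n-|C_L|)+(k-\eps)\ge k-1.
\end{equation}
As $k\ge2$, the set $S$ is nonempty. Claim~\ref{clm-x},
Observation~\ref{obs-tight}(1) and the bound $\delta(S)\le\eps\le r$ now give
\begin{equation}\label{eq-upper}
\begin{aligned}
m&\le\sum_{x\in S}\bigl(|L(X_x)|-|L(x)|\bigr)
  \le k|S|-\sum_{x\in S}|L(x)|\\
 &=k-b-r+\delta(S)\le k-b\le k-1.
\end{aligned}
\end{equation}
So equality holds throughout \eqref{eq-lower} and \eqref{eq-upper}. Thus
$|C_L|=n-1$, $r=\eps=2$, $b=1$, and $|L(X_x)|=k$ for $x\in S$. It follows that
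$T$ is tight and that $Y=L(T)$ has $k$ colours, whereas $|C_L|=k+2$ by
\eqref{eq-n}. A colour of $C_L-Y$ lies in no list of $T$ and in at most one
list of $P$. Since $V=T\cup P$, this contradicts Lemma~\ref{lem-few}.
Theorem~\ref{thm-adm} is proved, and with it Corollary~\ref{cor-adm} and
Theorem~\ref{thm-nrw}.

\section{The two remaining families}\label{sec-families}

This section treats the graphs left open by Corollary~\ref{cor-adm}. Call
$(G,L)$ a \emph{bad pair} if, for some $k$, the graph $G$ is complete
$k$-partite with $2k+2$ vertices, $L$ is a $k$-list assignment, and $G$ is not
$L$-colourable. The following facts are also used in \cite{ZZ,ZZbad}.

\begin{observation}\label{obs-bad}
Let $(G,L)$ be a bad pair.
\begin{itemize}
\item[\rm(1)] $|C_L|\le2k+1$, and every colour of $C_L$ lies in at least two
lists.
\item[\rm(2)] $I(P)=\emptyset$ for every $3^+$-part $P$.
\item[\rm(3)] Distinct vertices $u,v$ of one part have different lists.
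\end{itemize}
\end{observation}
\begin{proof}
By Theorem~\ref{thm-nrw}, all proper induced subgraphs of $G$ are
$L$-colourable, so Lemma~\ref{lem-pot} gives (1). For (2), if $c\in I(P)$, then
$G-P$ is $(L-c)$-colourable by Theorem~\ref{thm-nrw}. For (3), if $L(u)=L(v)$,
we could colour $G-u$ and give $u$ the colour of $v$.
\end{proof}

As in \cite{NWWZ,ZZ}, we merge vertices and apply Hall's Theorem. Let $\mA$ be
a family of disjoint sets, each consisting of at least two vertices of one
part. Form $G/\mA$ by replacing each $A\in\mA$ with a single vertex whose list
is $I(A)$. We keep the letter $L$ for the lists of $G/\mA$, while $C_L$ still
denotes the set of colours of $G$. If the lists of $G/\mA$ have distinct
representatives, then $G$ is $L$-colourable.

\begin{lemma}\label{lem-hall}
Let $(G,L)$ be a bad pair, and suppose $\mA$ satisfies the following.
\begin{itemize}
\item[\rm(B1)] The sets $I(A)$, $A\in\mA$, have distinct representatives.
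\item[\rm(B2)] Every $2$-part of $G$ not in $\mA$ has disjoint lists.
\item[\rm(B3)] $G/\mA$ has at most $\max\{2k,|C_L|\}$ vertices.
\end{itemize}
Then there is a set $X\subseteq V(G/\mA)$ with $k\le|L(X)|<|X|$ that contains
at most one vertex arising from each $2$-part of $G$.
\end{lemma}
\begin{proof}
Hall's Theorem gives a set $X$ with $|L(X)|<|X|$. By (B1) it contains an
unmerged vertex, so $|L(X)|\ge k$. Suppose $X$ contains both vertices of a
$2$-part of $G$. Then $|X|>|L(X)|\ge2k$ by (B2). By (B3) and
Observation~\ref{obs-bad}(1), $X=V(G/\mA)$ and $|X|=|C_L|=2k+1$. So $\mA$
consists of a single pair. Every colour lies in two lists of $G$, and hence in
some list of $G/\mA$. Thus $|L(X)|=|C_L|=|X|$, a contradiction.
\end{proof}

\subsection{The graph $K_{4,2\star(k-1)}$}

That this graph is $k$-choosable for odd $k$ was proved in \cite{EOOS}. The
argument below follows \cite[Section~3]{ZZbad}, rearranged so that it does not
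depend on \cite{ZZ}.

\begin{lemma}\label{lem-four}
Let $(G,L)$ be a bad pair with $G=K_{4,2\star(k-1)}$, and let $P$ be the
$4$-part. Then $k$ is even, and every list of $P$ has exactly $k$ colours.
\end{lemma}
\begin{proof}
We use induction on $k$. There is no bad pair with $k=1$, so let $k\ge2$. If a
$2$-part $Q$ has a colour $c\in I(Q)$, then $(G-Q,L-c)$ is a bad pair. By
induction, every list of $P$ has only $k-1$ colours other than $c$. So
$c\in I(P)$, contrary to Observation~\ref{obs-bad}(2). Hence every $2$-part has
disjoint lists, and $|C_L|\in\{2k,2k+1\}$.

We apply Lemma~\ref{lem-hall} three times, merging only inside $P$. Each time,
let $U$ consist of the vertices of $X$ that arise from $P$. Then
$|X|\le k-1+|U|$, so
\begin{equation}\label{eq-U}
|U|\ge2\quad\text{and}\quad|L(U)|\le|L(X)|\le k+|U|-2.
\end{equation}

Suppose $I(P-x)\ne\emptyset$ for some $x\in P$, and take $\mA=\{P-x\}$. Then
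$|U|=2$ and $|L(U)|=|L(x)|+|I(P-x)|>k$, contrary to \eqref{eq-U}. So every
colour lies in at most two lists of $P$.

Suppose $|C_L|=2k+1$. As $4k>|C_L|$, some pair $A\subset P$ has
$I(A)\ne\emptyset$. Take $\mA=\{A\}$. The two lists of $P-A$ are different, by
Observation~\ref{obs-bad}(3), and both are disjoint from $I(A)$. So any two of
these three sets contain at least $k+1$ colours, and all three contain at least
$k+2$. Again this contradicts \eqref{eq-U}.

Thus $|C_L|=2k$. It follows that every list of $P$ has exactly $k$ colours, and
every colour lies in exactly two of them. Split $P$ into pairs $A$ and $B$.
Then $I(B)=C_L-L(A)$ and $|L(A)|=2k-|I(A)|$, so $|I(A)|=|I(B)|$. The three ways
of splitting $P$ therefore divide $C_L$ into three sets $I(A)\cup I(B)$ of even
size.

Fix a $2$-part $\{u,v\}$. Its two lists partition $C_L$ and have size $k$. If
$I(A)\cup I(B)$ is nonempty, take $\mA=\{A,B\}$. Then $|U|=2$, $|X|=k+1$ and
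$|L(X)|=k$. So $X$ contains $u$ or $v$, and $L(X)$ equals $L(u)$ or $L(v)$.
Hence $I(A)\cup I(B)$ lies in $L(u)$ or in $L(v)$. Therefore $L(u)$ is a
disjoint union of sets of even size, and $k$ is even.
\end{proof}

\subsection{Graphs whose largest part has size 3}

By \eqref{eq-n}, if $s=3$ and $n=2k+2$, then
$G=K_{3\star q,2\star p,1\star(q-2)}$ with $q\ge2$, $p\ge0$ and $k=2q+p-2$.

\begin{lemma}\label{lem-three}
If $q\ge2$ and $p\ge1$, then $G=K_{3\star q,2\star p,1\star(q-2)}$ is
$k$-choosable, where $k=2q+p-2$.
\end{lemma}
\begin{proof}
Take a bad pair $(G,L)$ of this form with $p\ge1$ minimum and with all lists of
size exactly $k$. Note that $k\ge3$. Let $P_1,\dots,P_q$ be the $3$-parts.

If some $2$-part has a common colour $c$, call that part $A_0$. In this case
$(G-A_0,L-c)$ is a bad pair. So $p=1$ by minimality, and
Observation~\ref{obs-bad}(1) for that pair gives $|L(P_i)|\le2k$ for all $i$.

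By Observation~\ref{obs-bad}(2), the three pairs $A\subset P_i$ have disjoint
sets $I(A)$, and
\begin{equation}\label{eq-pairs}
\sum_{A\subset P_i,\ |A|=2}|I(A)|=3k-|L(P_i)|\ge k-1.
\end{equation}
For such a pair put $J(A)=I(A)\cup L(P_i-A)$, so that $|J(A)|=k+|I(A)|$.

We shall number the $3$-parts, and choose an index $j\ge1$ and pairs
$A_i\subset P_i$ for $1\le i\le j$. The family $\mA$ will consist of
$A_1,\dots,A_j$, together with $A_0$ if it exists. We want (B1)--(B3) to hold,
as well as the following.
\begin{itemize}
\item[(B4)] For $1\le t\le j$, any $t$ of the sets $J(A_1),\dots,J(A_j)$
together contain at least $k+t$ colours.
\item[(B5)] For $i>j$, any two lists of $P_i$ share at most $j$ colours.
\end{itemize}

We start with the choice made in \cite[Section~4]{ZZ}. Let $A_i$ be a pair in
$P_i$ with $|I(A_i)|$ maximum, and number the parts so that
$|I(A_1)|\ge\dots\ge|I(A_q)|$. Let $j$ be the largest index with
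$|I(A_j)|\ge j$; it exists by \eqref{eq-pairs}. Then (B2), (B4) and (B5) hold.
If (B1) or (B3) fails, we adjust the choice.

Suppose (B1) fails. By Hall's Theorem, $A_0$ exists and
$I(A_0)\subseteq I(A_1)=\dots=I(A_j)=D$ for a set $D$ of $j$ colours. For
$P_j$, the sum in \eqref{eq-pairs} is at least $k=2q-1>j$. So another pair in
$P_j$ has a common colour, and this colour is outside $D$. Use that pair as
$A_j$. Now (B1) holds. So does (B4), because $|J(A_j)|\ge k+1$ and
$|J(A_i)|=k+j$ for $1\le i<j$. Conditions (B2) and (B5) are unaffected, and
(B3) holds as $|\mA|\ge2$.

Suppose (B3) fails. Then $\mA=\{A_1\}$ and $|C_L|\le2k$. For $P_2$, the sum in
\eqref{eq-pairs} is at least $k\ge3$, while each term is at most $1$ by (B5).
So $k=3$, $q=2$, each pair in $P_2$ has exactly one common colour, and each
list of $P_2$ has a colour missing from the other two. Hence the three pairs
$A\subset P_2$ have distinct sets $I(A)$ and distinct sets $J(A)$. Choose $A_2$
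among them with $I(A_2)\ne I(A_1)$ and $J(A_2)\ne J(A_1)$. Then (B1)--(B5) hold
with $j=2$.

Now let $X$ be given by Lemma~\ref{lem-hall}. It has at most two vertices
arising from each of $P_1,\dots,P_j$, and at most one from each $2$-part. So
\begin{equation}\label{eq-X}
|X|\le2k+2-j-p,
\end{equation}
with equality only if $P_i\subseteq X$ for all $i>j$.

Suppose $|X\cap P_i|\le1$ for all $i>j$. Then $k<|X|\le k+t$, where $t$ is the
number of parts among $P_1,\dots,P_j$ that contribute two vertices to $X$. By
(B4), $|L(X)|\ge k+t\ge|X|$, a contradiction.

So $|X\cap P_i|\ge2$ for some $i>j$, and (B5) gives $2k-j\le|L(X)|<|X|$.
Comparing with \eqref{eq-X}, we get $p=1$, $|L(X)|=2k-j$ and $P_i\subseteq X$.
By (B5) again, any two lists of $P_i$ have union $L(X)$. As
$I(P_i)=\emptyset$, each colour of $L(X)$ lies in exactly two lists of $P_i$,
so $3k=2|L(X)|$. This is impossible, since $k=2q-1$ is odd.
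\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-main}.}
Suppose $G$ is not $k$-choosable. By Corollary~\ref{cor-adm}, it has $2k+2$
vertices, and either $G=K_{4,2\star(k-1)}$ or $s=3$. In the first case $k$ is
even by Lemma~\ref{lem-four}. In the second case Lemma~\ref{lem-three} gives
$p=0$, so $k=2q-2$ is even and $G=K_{3\star(k/2+1),1\star(k/2-1)}$.
\hfill\rule{3mm}{3mm}

\medskip

Noel, West, Wu and Zhu \cite{NWWZ} used Theorem~\ref{thm-nrw} to show that
$\ch(G)\le\max\{k,\lceil(n+k-1)/3\rceil\}$ for every $k$-chromatic graph $G$ on
$n$ vertices. We do not know whether a variant of Theorem~\ref{thm-adm} yields
this bound directly.

\end{document}
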